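\documentclass[11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Shadowing, minimal sets and a short proof of statistical omega-chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawaguchi proved that a chain transitive map with positive entropy and the $\mathcal{D}$-shadowing property (DSP) has an $\overline{\omega}$-scrambled set that is $\mathfrak{c}$-dense in every chain proximal class. We give a short self-contained proof. It uses no average shadowing and no periodic structure, and it applies to arbitrary closed sets in which pseudo-orbits can be shadowed. In particular, ordinary shadowing can replace DSP as a sufficient condition for $\overline{\omega}$-chaos. An example shows that ordinary shadowing is strictly weaker than DSP.
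\end{abstract}

\maketitle

\section{Introduction}

{\em Shadowing} allows one to write down an approximate orbit with some desired behavior and then replace it by a true orbit. This makes it a natural source of {\em chaos}. The notion of {\em $\omega$-chaos}, due to S.H.\:Li \cite{Li}, asks for many orbits whose limit sets overlap but differ substantially. In \cite{K}, Kawaguchi introduced a statistical version, {\em $\overline{\omega}$-chaos}, and derived it from positive entropy and a constrained form of shadowing. The present paper does three things.
\begin{itemize}
\item It gives a simpler proof of that main result, \cite[Theorem 1.6]{K}, in a more general form.
\item It gives a short proof of \cite[Theorem 1.1]{K}, the equivalence of the three definitions of the constrained shadowing, so that nothing has to be quoted from \cite{K}.
\item It shows by an example that the more general form covers new maps.
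\end{itemize}

We start with the definitions. Unless stated otherwise, $(X,d)$ is a compact metric space and $f\colon X\to X$ is continuous.

\begin{defi}
Suppose that $d(f(x_i),x_{i+1})\le\delta$ for all consecutive terms of a sequence. The sequence is a {\em $\delta$-chain of length $k$} if it has the form $(x_i)_{i=0}^k$ with $k\ge1$, and a {\em $\delta$-pseudo orbit} if it has the form $(x_i)_{i\ge0}$. A point $z$ {\em $\epsilon$-shadows} $(x_i)_{i\ge0}$ if $d(f^i(z),x_i)\le\epsilon$ for all $i\ge0$. The map $f$ is {\em chain transitive} if, for each $\delta>0$, a $\delta$-chain leads from any point to any point.
\end{defi}

\begin{defi}
We call a non-empty closed set $D\subset X$ {\em self-shadowing} if for each $\epsilon>0$ there is $\delta>0$ such that every $\delta$-pseudo orbit starting in $D$ is $\epsilon$-shadowed by a point of $D$. The set $D$ need not be invariant. The usual {\em shadowing property} says that $X$ is self-shadowing.
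\end{defi}

For chain transitive $f$, let $m(\delta)$ be the greatest common divisor of the lengths of the $\delta$-chains that end where they start. Write $x\sim_f y$ if, for each $\delta>0$, some $\delta$-chain from $x$ to $y$ has length divisible by $m(\delta)$. This is a closed equivalence relation, known as chain proximality (see \cite{A,RW,Sh} and Section 2.3). Its set of classes is denoted by $\mathcal{D}(f)$.

\begin{defi}[\cite{K}]
A chain transitive map $f$ has the {\em $\mathcal{D}$-shadowing property} (DSP) if every $D\in\mathcal{D}(f)$ is self-shadowing.
\end{defi}

Next come the notions of chaos. The {\em upper density} of a set $J$ of non-negative integers is $\overline{d}(J)=\limsup_{n\to\infty}|J\cap[0,n)|/n$.

\begin{defi}[\cite{K}]
The set $\overline{\omega}(x,f)$ consists of all $y\in X$ such that
\[
\overline{d}(\{i\ge0\colon f^i(x)\in U\})>0
\]
for every neighborhood $U$ of $y$. A set $S\subset X$ is {\em $\overline{\omega}$-scrambled} if, whenever $x,y\in S$ are distinct,
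\begin{itemize}
\item[(1)] $\overline{\omega}(x,f)\setminus\overline{\omega}(y,f)$ is uncountable,
\item[(2)] $\overline{\omega}(x,f)$ meets $\overline{\omega}(y,f)$,
\item[(3)] $\overline{\omega}(x,f)$ contains a non-periodic point.
\end{itemize}
The existence of an uncountable $\overline{\omega}$-scrambled set is called {\em $\overline{\omega}$-chaos}.
\end{defi}

The set $\overline{\omega}(x,f)$ is Hilmy's minimal center of attraction \cite{H}. Put $\mathfrak{c}=|\mathbb{R}|$. A subset of $D$ is {\em $\mathfrak{c}$-dense in $D$} if it has exactly $\mathfrak{c}$ points in each non-empty relatively open subset of $D$. Here is the theorem to be proved.

\begin{thm}[{\cite[Theorem 1.6]{K}}]\label{main}
Suppose that $f$ is chain transitive, has DSP, and $h_{\rm top}(f)>0$. Then there is an $\overline{\omega}$-scrambled set $S$ whose intersection with each $D\in\mathcal{D}(f)$ is $\mathfrak{c}$-dense in $D$. Consequently, $S$ is $\mathfrak{c}$-dense in $X$ and $f$ exhibits $\overline{\omega}$-chaos.
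\end{thm}

It is the case $\mathcal{E}=\mathcal{D}(f)$ of the following statement, in which $\sim_f$ plays no role.

\begin{thm}\label{general}
Suppose that $f$ is chain transitive and $h_{\rm top}(f)>0$. Let $\mathcal{E}$ be any non-empty family of self-shadowing sets. Then there is an $\overline{\omega}$-scrambled set $S$ whose intersection with each $D\in\mathcal{E}$ is $\mathfrak{c}$-dense in $D$.
\end{thm}

The case $\mathcal{E}=\{X\}$ removes the hypothesis $\dim X=0$ from \cite[Theorem 1.7]{K}. It also makes the inverse limit theory of \cite[Section 4]{K} unnecessary for that theorem.

\begin{cor}\label{plain}
A chain transitive map with the shadowing property and positive topological entropy has an $\overline{\omega}$-scrambled set that is $\mathfrak{c}$-dense in $X$.
\end{cor}

\begin{rem}
As in \cite{K}, where the plan is adapted from \cite{Li}, we look for points whose $\overline{\omega}$-limit set is a union of two minimal sets. In \cite{K}, one first builds an average pseudo-orbit whose jumps respect $\sim_f$, using the minimality of the quotient $X/{\sim_f}$. One then repairs it to a limit pseudo-orbit and traces that in average. The last two steps must reach a prescribed point at a prescribed time, and so they need the cyclic decompositions of $X$ and Schur's theorem on sums of cycle lengths.

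Our simplification is to aim at a minimal {\em set} instead of a point. It does not matter where or exactly when a pseudo-orbit enters an invariant set, since it can stay there afterwards. All conditions on phases disappear, and with them both intermediate pseudo-orbits and the average shadowing lemma \cite[Lemma 1.1]{K}. A single induction remains. The density assertion is then obtained by counting.
\end{rem}

\begin{rem}
Several ingredients are known. Repeated shadowing with summable errors is used in the proof of \cite[Lemma 1.1]{K}, and earlier in \cite{LO,MO}. Alternating ever longer orbit segments to prescribe statistics goes back to Sigmund \cite{Sig}, who assumed specification. For related results under shadowing, see \cite[Theorem 3.8]{KKO}, which assumes chain mixing, and \cite[Theorem D]{HT}, which assumes a periodic point and uniform separation. Lemma \ref{many} below is the chain transitive case of \cite[Lemma 6.2]{K}. The proof there quotes a factor theorem and uses Toeplitz subshifts. We give a direct proof, combining the two-block construction of \cite[Proposition 3.1]{LO} with Sturmian sequences \cite{MH}.
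\end{rem}

The definitions of chains, shadowing and $\sim_f$ extend to compact Hausdorff spaces. One replaces $\delta$ by a finite open cover $\mathcal{U}$, and the inequality $d(a,b)\le\delta$ by the condition that $a$ and $b$ lie in a common member of $\mathcal{U}$; likewise for $\epsilon$. In \cite{K}, DSP is defined by any one of the three conditions below.

\begin{thm}[{\cite[Theorem 1.1]{K}}]\label{equiv}
For a chain transitive continuous self-map $f$ of a compact Hausdorff space, the following are equivalent:
\begin{itemize}
\item[(1)] some member of $\mathcal{D}(f)$ is self-shadowing,
\item[(2)] every member of $\mathcal{D}(f)$ is self-shadowing,
\item[(3)] for each finite open cover $\mathcal{V}$ there is a finite open cover $\mathcal{U}$ such that every $\mathcal{U}$-pseudo orbit $(x_i)_{i\ge0}$ is $\mathcal{V}$-shadowed by some $z$ with $z\sim_f x_0$.
\end{itemize}
\end{thm}

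Section 2 gathers elementary facts. Theorems \ref{main} and \ref{general} are proved in Section 3, and Theorem \ref{equiv} in Section 4. Appendix A, which these proofs do not use, gives a map that satisfies the hypotheses of Corollary \ref{plain} but lacks DSP. This answers \cite[Question 1.1]{K} in the negative.

\section{Preliminaries}

\subsection{Minimal sets}

A set $A$ is {\em invariant} if $f(A)\subset A$. A {\em minimal set} is a non-empty closed invariant set with no proper subset of the same kind. Every non-empty closed invariant set contains a minimal set, and distinct minimal sets are disjoint.

A minimal set is finite exactly when it contains a periodic point. An infinite minimal set is uncountable. Indeed, a countable one has an isolated point by Baire's theorem, and that point returns to itself.

\begin{lem}\label{inside}
Let $M$ be a minimal set and $z\in X$. If $\overline{d}(\{i\ge0\colon f^i(z)\in U\})>0$ for every neighborhood $U$ of $M$, then $M\subset\overline{\omega}(z,f)$.
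\end{lem}

\begin{proof}
The complement of $\overline{\omega}(z,f)$ is the union of the open sets that the orbit of $z$ visits with density zero. Finitely many of these cannot cover $M$, so by compactness $M$ meets $\overline{\omega}(z,f)$. The set $\overline{\omega}(z,f)$ is closed. It is also invariant, because the preimage of a neighborhood of $f(y)$ is a neighborhood of $y$. Hence it contains $M$.
\end{proof}

\subsection{Chains into a minimal set}

\begin{lem}\label{enter}
Let $f$ be chain transitive, $M$ a minimal set, and $\delta>0$. There is $L\ge1$ such that every point of $X$ starts a $\delta$-pseudo orbit $(x_i)_{i\ge0}$ with $x_i\in M$ for all $i\ge L$.
\end{lem}

\begin{proof}
Given $x\in X$, take a $\delta/2$-chain from $x$ to a point of $M$ and continue along the orbit of that point. If the first term $x$ is replaced by any $x'$ with $d(f(x),f(x'))<\delta/2$, the result is a $\delta$-pseudo orbit. So one value of $L$ serves a neighborhood of $x$, and finitely many such neighborhoods cover $X$.
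\end{proof}

\subsection{The relation $\sim_f$}

For chain transitive $f$, the relation $\sim_f$ is a closed $(f\times f)$-invariant equivalence relation. We recall the standard argument, which works equally well with covers.

Fix $\delta>0$. All $\delta$-chains from $x$ to $y$ have the same length $\ell(x,y)$ modulo $m(\delta)$, since one chain from $y$ to $x$ closes them all up. We have $\ell(x,x)=0$, $\ell(x,z)=\ell(x,y)+\ell(y,z)$ and $\ell(x,f(x))=1$. Thus $\{\ell=0\}$ is an invariant equivalence relation. Moreover, $\ell(f(x),y)=\ell(x,y)-1=0$ for all $y$ near $f(x)$. A chain transitive map is onto, so the classes of $\{\ell=0\}$ are open, and this relation is therefore closed. Intersecting over all $\delta$ gives $\sim_f$.

\section{Proofs of Theorems \ref{main} and \ref{general}}

We need two lemmas. The first realizes any union of two minimal sets as an $\overline{\omega}$-limit set.

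\begin{lem}\label{realize}
Let $f$ be chain transitive, let $D$ be self-shadowing, and let $M,M'$ be minimal sets. Then the points $z\in D$ with $\overline{\omega}(z,f)=M\cup M'$ are dense in $D$.
\end{lem}

\begin{proof}
Fix $z_0\in D$ and $r>0$, and put $\epsilon_k=2^{-k}r$ for $k\ge0$. For $k\ge1$, let $M_k=M$ if $k$ is odd and $M_k=M'$ if $k$ is even. Choose $\delta_k$ for $\epsilon_k$ by the self-shadowing of $D$, and then $L_k$ for $M_k$ and $\delta_k$ by Lemma \ref{enter}. Set
\[
n_0=0,\qquad n_k=k(n_{k-1}+L_1+\dots+L_k).
\]

Given $z_{k-1}\in D$, follow its orbit up to $f^{n_k}(z_{k-1})$, and continue from that point as in Lemma \ref{enter}. This $\delta_k$-pseudo orbit starts in $D$, so it is $\epsilon_k$-shadowed by some $z_k\in D$. Thus
\begin{align}
d(f^i(z_k),f^i(z_{k-1}))&\le\epsilon_k\quad\text{for }0\le i\le n_k,\label{old}\\
d(f^i(z_k),M_k)&\le\epsilon_k\quad\text{for }i\ge n_k+L_k.\label{new}
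\end{align}
By \eqref{old}, the points $z_k$ converge to some $z\in D$, and
\[
d(f^i(z),f^i(z_k))\le\sum_{j>k}\epsilon_j=\epsilon_k\quad\text{for }k\ge0\text{ and }0\le i\le n_{k+1}.
\]
In particular $d(z,z_0)\le r$. Together with \eqref{new}, we get for $k\ge1$
\begin{equation}\label{close}
d(f^i(z),M_k)\le2\epsilon_k\quad\text{for all integers }i\in I_k=[n_k+L_k,n_{k+1}).
\end{equation}

Since $n_{k+1}\ge(k+1)(n_k+L_k)$, the interval $I_k$ fills at least the fraction $k/(k+1)$ of $[0,n_{k+1})$. By \eqref{close}, the orbit of $z$ therefore visits every neighborhood of $M$, and every neighborhood of $M'$, with upper density one. Lemma \ref{inside} gives $M\cup M'\subset\overline{\omega}(z,f)$.

Conversely, let $I=\bigcup_{k\ge1}I_k$. If $n_k\le n<n_{k+1}$ with $k\ge1$, then at most
\[
n_1+L_1+\dots+L_k\le n_1+n/k
\]
integers of $[0,n)$ lie outside $I$. So the complement of $I$ has density zero. By \eqref{close}, $d(f^i(z),M\cup M')\to0$ as $i\to\infty$ in $I$. Hence each point outside $M\cup M'$ has a neighborhood that is visited with density zero, and $\overline{\omega}(z,f)\subset M\cup M'$.
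\end{proof}

The second lemma supplies the minimal sets. Recall that a set is {\em $(n,\eta)$-separated} if any two of its points $x\ne y$ satisfy $d(f^j(x),f^j(y))>\eta$ for some $0\le j<n$.

\begin{lem}\label{many}
If $f$ is chain transitive, has the shadowing property, and $h_{\rm top}(f)>0$, then $f$ has $\mathfrak{c}$ distinct infinite minimal sets.
\end{lem}

\begin{proof}
Since the entropy is positive, there is $\epsilon>0$ for which the $(n,2\epsilon)$-separated sets have unbounded cardinality as $n$ varies. Choose $\delta$ for $\epsilon$ by the shadowing property, and cover $X$ by $q$ sets of diameter at most $\delta/2$. By the pigeonhole principle, an $(n,2\epsilon)$-separated set with more than $q^2$ elements contains points $u_0,u_1$ such that
\[
d(u_0,u_1)\le\delta/2,\qquad d(f^n(u_0),f^n(u_1))\le\delta/2,\qquad d(f^j(u_0),f^j(u_1))>2\epsilon
\]
for some $0\le j<n$. Take a $\delta/2$-chain $(c_i)_{i=0}^l$ from $f^n(u_0)$ to $u_0$, and form the blocks
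\[
\gamma_a=(u_a,f(u_a),\dots,f^{n-1}(u_a),c_0,\dots,c_{l-1}),\qquad a=0,1,
\]
each with $N=n+l$ terms. For every binary sequence $(s_i)_{i\ge0}$, the concatenation $\gamma_{s_0}\gamma_{s_1}\cdots$ is a $\delta$-pseudo orbit. Let $A_a$ be the closed $\epsilon$-ball about $f^j(u_a)$, so that $A_0\cap A_1=\emptyset$. Applying $f^j$ to a shadowing point, we obtain $z\in X$ with
\begin{equation}\label{code}
f^{iN}(z)\in A_{s_i}\quad\text{for all }i\ge0.
\end{equation}

For irrational $\theta\in(0,1)$, let $Z_\theta$ be the set of $z$ that satisfy \eqref{code} for some binary sequence with
\[
|s_a+\dots+s_{b-1}-(b-a)\theta|\le1\quad\text{for all }0\le a<b.
\]
This set is $f^N$-invariant, and it is closed because $A_0$ and $A_1$ are closed and disjoint. It is non-empty, as one may take $s_i=\lfloor(i+1)\theta\rfloor-\lfloor i\theta\rfloor$. The $f^N$-orbit of a point of $Z_\theta$ visits $A_1$ with the irrational frequency $\theta$. So the sets $Z_\theta$ are pairwise disjoint and contain no periodic points.

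Choose a minimal set $M_\theta$ in the closed invariant set $\bigcup_{i=0}^{N-1}f^i(Z_\theta)$. If $p\in M_\theta$, then one of $f(p),\dots,f^N(p)$ lies in $Z_\theta$. Hence $p$ is not periodic, and $p$ belongs to $M_\theta$ for at most $N$ values of $\theta$. Thus each $M_\theta$ is infinite, and $\theta\mapsto M_\theta$ is at most $N$-to-one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By chain transitivity, every $\delta$-pseudo orbit is a tail of one that starts in a given member of $\mathcal{E}$. So $f$ has the shadowing property, and Lemma \ref{many} applies.

Consider the triples $\alpha=(D,U,t)$ in which $D\in\mathcal{E}$, $U$ is an open set meeting $D$, and $t\in\mathbb{R}$. A compact metric space has at most $\mathfrak{c}$ open sets and at most $\mathfrak{c}$ closed sets, so there are $\mathfrak{c}$ such triples. We can therefore choose infinite minimal sets $M_\ast$ and $M_\alpha$, one for each triple $\alpha$, all distinct and hence disjoint. For $\alpha=(D,U,t)$, Lemma \ref{realize} gives
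\[
x_\alpha\in D\cap U\quad\text{with}\quad\overline{\omega}(x_\alpha,f)=M_\ast\cup M_\alpha.
\]
Let $S$ be the set of all $x_\alpha$. For $\alpha\ne\beta$, the difference $\overline{\omega}(x_\alpha,f)\setminus\overline{\omega}(x_\beta,f)=M_\alpha$ is uncountable. Both limit sets contain $M_\ast$, which has no periodic points. So the $x_\alpha$ are distinct and $S$ is $\overline{\omega}$-scrambled. Letting $t$ vary with $D$ and $U$ fixed shows that $|S\cap D\cap U|=\mathfrak{c}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{general} with $\mathcal{E}=\mathcal{D}(f)$. Every non-empty open set meets some member of $\mathcal{D}(f)$, so $S$ is also $\mathfrak{c}$-dense in $X$.
\end{proof}

\section{Proof of Theorem \ref{equiv}}

Here $X$ is compact Hausdorff. As in \cite{K}, we prefix a true orbit segment to the pseudo-orbit and pass to a limit. One closed subset of $X^2$ takes the place of the refinement lemmas and nets used there.

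As $\mathcal{U}$ runs over the finite open covers, the sets $\bigcup_{U\in\mathcal{U}}U\times U$ form a neighborhood base of the diagonal of $X^2$. By normality, so do the closed neighborhoods of the diagonal. We may therefore measure closeness by arbitrary neighborhoods $E,F$ of the diagonal. An {\em $F$-pseudo orbit} satisfies $(f(x_i),x_{i+1})\in F$ for all $i$, and $z$ {\em $E$-shadows} it if $(f^i(z),x_i)\in E$ for all $i$.

\begin{proof}[Proof of Theorem \ref{equiv}]
Only $(1)\Rightarrow(3)$ needs an argument. Let $D\in\mathcal{D}(f)$ be self-shadowing. Then $T=\bigcup_{k\ge0}f^k(D)$ is dense. Indeed, given $x\in X$, an arbitrarily fine chain leads from $D$ to $x$. Continuing it by the orbit of $x$ and shadowing, we find a point of $D$ whose orbit enters any prescribed neighborhood of $x$.

Let $E$ be a closed neighborhood of the diagonal. Choose an open neighborhood $F$ of the diagonal such that every $F$-pseudo orbit starting in $D$ is $E$-shadowed by a point of $D$. Given any $F$-pseudo orbit $(x_i)_{i\ge0}$, put
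\[
R=\{(w,z)\in X^2\colon z\sim_f w\text{ and }z\text{ $E$-shadows }(w,x_1,x_2,\dots)\}.
\]
This set is compact, so its projection $P$ to the first coordinate is closed. We must show that $x_0\in P$.

The set $W=\{w\colon(f(w),x_1)\in F\}$ is an open neighborhood of $x_0$. Let $w\in W\cap T$, say $w=f^k(q)$ with $q\in D$. Then $(q,f(q),\dots,f^k(q),x_1,x_2,\dots)$ is an $F$-pseudo orbit, so some $p\in D$ $E$-shadows it. From $p\sim_f q$ we get $f^k(p)\sim_f w$, and hence $(w,f^k(p))\in R$. Thus $W\cap T\subset P$, and $x_0\in\overline{W\cap T}\subset P$.
\end{proof}

\appendix
\section{}

Question 1.1 of \cite{K} asks whether chain transitivity and shadowing imply DSP. If they did, Corollary \ref{plain} would follow from Theorem \ref{main}. They do not.

\begin{prop}
There is a chain transitive continuous self-map of a compact metric space that has the shadowing property and positive topological entropy, but not DSP.
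\end{prop}

\begin{proof}
Let $Y=\varprojlim\mathbb{Z}/k!\mathbb{Z}$, with the metric $\rho(y,y')=\inf\{1/k\colon y\equiv y'\bmod k!\}$. Each $y\in Y$ has a unique expansion $y=\sum_{k\ge1}a_k\,k!$ with $0\le a_k\le k$. Put $h(0)=1$. For $y\ne0$, put $h(y)=1-a_k/(k+1)$, where $a_k$ is the first non-zero digit. The function $h$ is locally constant away from $0$ and maximal at $0$, so it is upper semicontinuous. Moreover,
\begin{equation}\label{saw}
y'\equiv y+k!\bmod(k+1)!\quad\text{implies}\quad h(y')\ge h(y)-\frac{1}{k+1}.
\end{equation}
Indeed, if one of the digits $a_1,\dots,a_{k-1}$ of $y$ is non-zero, then $h(y')=h(y)$. Otherwise $h(y)\le1-a_k/(k+1)$ and $h(y')\ge1-(a_k+1)/(k+1)$.

Define a compact space and a map by
\[
X=\{(y,t)\in Y\times[0,1]^{\mathbb{N}_0}\colon t_n\le h(y+n)\text{ for all }n\ge0\},\qquad f(y,t)=(y+1,\sigma(t)),
\]
where $\sigma$ is the shift. We use the metric $\max\{\rho(y,y'),\sup_n2^{-n}|t_n-t'_n|\}$.

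{\em Entropy.} We have $h=1/2$ at the odd integers. Over $y=0$ we may thus choose $t_n\in\{0,1/2\}$ freely for all odd $n$, and so $h_{\rm top}(f)>0$.

{\em Chain transitivity.} The set $Y_0=Y\times\{0^\infty\}$ is minimal. Let $(y,t)\in X$. The point $(y,t_0\cdots t_{n-1}0^\infty)$ is within $2^{-n}$ of $(y,t)$, and $f^n$ maps it into $Y_0$. The point $(y-n,0^nt)$ is within $2^{-n}$ of $Y_0$, and $f^n$ maps it to $(y,t)$. So arbitrarily fine chains join any two points through $Y_0$.

{\em Shadowing.} Let $k\ge1$ and $\delta=1/(k+1)$, and let $(y^i,t^i)_{i\ge0}$ be a $\delta$-pseudo orbit. Then
\[
y^i\equiv y^0+i\bmod(k+1)!,\qquad|t^i_n-t^{i+n}_0|\le2^n\delta.
\]
Put $y=y^0+k!$ and $t_i=\max\{t^i_0-\delta,0\}$. Since $t^i_0\le h(y^i)$, \eqref{saw} gives $t_i\le h(y+i)$, so $(y,t)\in X$. We have $\rho(y+i,y^i)\le1/k$ and $2^{-n}|t_{i+n}-t^i_n|\le2\delta$. Hence $(y,t)$ is a $2/k$-shadowing point.

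{\em Failure of DSP.} A $1/k$-chain of length $l$ adds $l$ to the first coordinate modulo $k!$. So $k!$ divides $m(1/k)$ for every $k$, and every point in the class of $p=(0,0^\infty)$ has first coordinate $0$. Given $k$, put $n=k\cdot k!$ and $w=(-n,0^n10^\infty)$, which lies in $X$ because $h(0)=1$. Then $(p,f(w),f^2(w),\dots)$ is a $1/k$-pseudo orbit, and its term at time $n$ is $(0,10^\infty)$. However, every $(0,t)\in X$ has $t_n\le h(n)=1/(k+1)\le1/2$. So no point in the class of $p$ $1/3$-shadows this pseudo-orbit. As $k$ is arbitrary, that class is not self-shadowing.
\end{proof}

\end{document}
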